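\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sieg}{\mathfrak{S}}
\newcommand{\Red}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Six singular fibers over $T^2$]{A genus-2 Lefschetz fibration over the
torus with six singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the least number $N(2,1)$ of singular fibers in a genus-$2$
Lefschetz fibration over the torus is $6$, correcting the value $7$ found in
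the literature. As an application, such a fibration with $n$ nonseparating and
$s$ separating vanishing cycles exists if and only if $10$ divides $n+2s$ and
$s\le 2n$.
\end{abstract}

\maketitle

\section{Introduction}

The geography problem for Lefschetz fibrations asks which values the Euler
characteristic $\chi$ and the signature $\sigma$ of the total space can take,
once the genera of the fiber and of the base are fixed. Over the torus $\chi$ is
the number of singular fibers, so the first question is how small this number
can be. (Throughout, Lefschetz fibrations are relatively minimal, have at least
one critical point, and have at most one in each fiber. A fibration is of
\emph{type} $(n,s)$ if it has $n$ nonseparating and $s$ separating vanishing
cycles.)

Following Korkmaz and Ozbagci \cite{KO}, write $N(g,h)$ for the least number of
singular fibers in a genus-$g$ Lefschetz fibration over the closed surface of
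genus $h$. Hamada \cite{Hamada} proved that $N(g,1)\le 4$ for $g\ge5$. The same
bound holds for $g=4$ by \cite{CCZ, BH}, and $N(3,1)\le5$ by a construction of
Stipsicz and Yun \cite{SY}. The Cartwright--Steger surface gives $N(19,1)\le3$
\cite{CKY}, and Baykur, Stipsicz and Szab\'o \cite{BSS} recently found an
explicit genus-$19$ monodromy with three Dehn twists. In genus $2$, Monden
\cite{Monden} showed that $N(2,1)$ is $6$ or $7$.

The lower bounds $N(g,1)\ge3$ and $N(2,1)\ge 7$ stated in \cite{SY} are both
derived from the inequality $\sigma\le n-s-1$ of \cite[Proposition~2.3]{SY}. We
show that this inequality is false, and that the upper bound $N(2,1)\le7$ can be
improved to the optimal one.

\begin{theorem}\label{Theorem:Six}
There is a genus-$2$ Lefschetz fibration $f\colon X\to T^2$ of type $(2,4)$, and
$N(2,1)=6$.
\end{theorem}

This fibration is the missing piece in the geography of genus-$2$ fibrations
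over the torus.

\begin{theorem}\label{Theorem:Types}
Let $n,s$ be nonnegative integers, not both zero. A genus-$2$ Lefschetz
fibration of type $(n,s)$ over the torus exists if and only if
\[
n+2s\equiv0\pmod{10}\qquad\text{and}\qquad s\le 2n .
\]
\end{theorem}

With $c_1^2=3\sigma+2\chi$ and $\chi_h=(\sigma+\chi)/4$, this gives:

\begin{corollary}\label{Corollary:Geography}
For genus-$2$ Lefschetz fibrations over the torus,
\begin{itemize}
\item[(1)] the possible numbers of singular fibers are the integers $k\ge6$ with
$k\ne11$,
\item[(2)] the possible pairs $(\chi_h,c_1^2)$ are the pairs of positive integers
with $2\chi_h\le c_1^2\le6\chi_h$,
\item[(3)] $\sigma\le n-s$, and equality is attained for every $\chi_h\geq1$.
\end{itemize}
\end{corollary}

The construction starts from Xiao's genus-$2$ fibrations over modular curves
\cite{Xiao}. The Jacobians of their fibers are obtained by gluing a varying
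elliptic curve to a fixed one along the $d$-torsion points (see also \cite{FK}).
For $d=6$ the base is a torus and the type is $(12,24)$. We pass to a base six
times smaller by letting the second elliptic curve move as well, along a closed
geodesic of the modular surface. This is in the spirit of changing the cross
section of a flow \cite{Fried}. The resulting family is not holomorphic, and the
main work is to keep all of its singular fibers positive.

\begin{remark}\label{Remark:Higher}
We do not determine $N(g,1)$ for any $g\ge3$. Our example does not contradict
the bound $N(g,1)\ge3$ of \cite[Theorem~1.1]{SY}, but it affects the proof. With
the corrected inequality of Proposition~\ref{Proposition:Sigma}, that proof
excludes every case except $(n,s,\sigma)=(2,0,2)$, where one would have
$c_1^2=10>3\chi$. This case is not treated here, and the bound is not used.
\end{remark}

\section{A lower bound on $N(2,1)$}

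We refer to \cite[Chapter~8]{GS} for Lefschetz fibrations and their monodromy.
In genus $2$ the type determines the signature.

\begin{theorem}[\cite{Matsumoto}]\label{Theorem:Matsumoto}
If $X$ is the total space of a genus-$2$ Lefschetz fibration of type $(n,s)$
over a closed oriented surface, then $n+2s\equiv0\pmod{10}$ and
$\sigma(X)=-\frac35n-\frac15s$. \qed
\end{theorem}

The next proposition is the valid part of the upper estimate in
\cite[Proposition~2.3]{SY}, and the covering argument is taken from there.

\begin{proposition}\label{Proposition:Sigma}
A genus-$g$ Lefschetz fibration $X\to T^2$ of type $(n,s)$ satisfies
$\sigma(X)\le n-s$. If $g=2$, then $s\le2n$ and $n+s\ge6$.
\end{proposition}

\begin{proof}
Let $X_m$ be the pullback of $X$ along a connected $m$-fold covering of the base.
Then $\chi(X_m)=m(n+s)$, $\sigma(X_m)=m\sigma(X)$ and $b_1(X_m)\le2g+2$. Each of
the $ms$ reducible fibers contains a surface of square $-1$, so
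$b_2^-(X_m)\ge ms$. Hence
\[
m\sigma(X)=\chi(X_m)-2+2b_1(X_m)-2b_2^-(X_m)\le m(n-s)+4g+2 ,
\]
and the first claim follows as $m\to\infty$. For $g=2$ it is equivalent to
$s\le2n$, by Theorem~\ref{Theorem:Matsumoto}. Writing $n+2s=10\lambda$ with
$\lambda$ a positive integer, we get $s\le4\lambda$ and
$n+s=10\lambda-s\ge6\lambda$.
\end{proof}

\begin{remark}
In \cite{SY} the strict inequality comes from additional surfaces. A relation
$\sum n_vb_v=0$ between the homology classes of vanishing cycles gives a closed
surface, whose self-intersection is claimed to be $-\sum n_v^2$. This omits the
contribution of the intersections between different $b_v$. For example, in genus
$1$ three vanishing cycles in the classes $a$, $b$, $a+b$, with $a\cdot b=1$,
would give a surface of square $-3$. But an elliptic Lefschetz fibration over the
disk has $c_1=0$, and so its intersection form is even.
\end{remark}

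\section{An upper bound on $N(2,1)$}

We need two classical results. Let $(\Lambda,\omega)$ be a unimodular symplectic
lattice of rank $4$, and let $\Sieg$ be the Siegel space of $\omega$-compatible
complex structures on $\Lambda\otimes\R$. For a splitting
$\Lambda=U\oplus U^\perp$ into sublattices of rank $2$, let
$\Red_U=\Red_{U^\perp}\subset\Sieg$ consist of the complex structures preserving
$U\otimes\R$. Let $\Red$ be the union of all the $\Red_U$.

\begin{theorem}[see \cite{Mess}]\label{Theorem:Torelli}
The sets $\Red_U$ form a locally finite family of disjoint smooth complex
hypersurfaces, and the period map identifies the genus-$2$ Torelli space with
$\Sieg\setminus\Red$. In particular, $\Sieg\setminus\Red$ carries an
$\Sp(\Lambda)$-equivariant holomorphic family of smooth genus-$2$ curves with
first homology $\Lambda$. \qed
\end{theorem}

The second result combines the criterion for stable reduction with the
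Picard--Lefschetz description of the monodromy of a nodal fiber.

\begin{theorem}[{\cite[Theorem~2.4]{DM}, \cite[Expos\'e~IX]{SGA}}]
\label{Theorem:Stable}
Consider an algebraic family of smooth projective curves of genus at least $2$
over a punctured complex curve. If the monodromy around a puncture is unipotent
on homology, then it is a product of right handed Dehn twists along disjoint,
possibly parallel, essential curves. \qed
\end{theorem}

Regard the hyperbolic plane $\HH$ as the space of Euclidean metrics on $\R^2$ up
to scale. An invertible matrix $M$ acts on it by requiring
$M\colon(\R^2,x)\to(\R^2,Mx)$ to be a similarity. A point $\tau$ of the upper
half-plane stands for the metric $|(p,q)|=|p-q\tau|$, so that $\SL_2(\R)$ acts by
M\"obius transformations. Let $J_x$ be the positive rotation by a right angle in
the metric $x$. From now on
\begin{gather*}
\Lambda=\{(u,v)\in\Z^2\oplus\Z^2\mid u\equiv v \bmod 6\},\\
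\omega\big((u,v),(u',v')\big)=\tfrac16\big(\det(u,u')-\det(v,v')\big).
\end{gather*}
This form is integral, and it is unimodular because $\Lambda$ has index $36$ in
$\Z^4$. The map
\[
j\colon\HH\times\HH\to\Sieg,\qquad j(x,y)=J_x\oplus(-J_y)
\]
is equivariant for the group
\[
G=\{(\gamma,\gamma')\in\SL_2(\Z)^2\mid\gamma\equiv\gamma'\bmod 6\}
\subset\Sp(\Lambda).
\]
We give the first factor $\HH$ the complex structure, and hence the orientation,
for which the maps $j(\cdot,y)$ are holomorphic.

Call an integer $2\times2$ matrix $P$ \emph{admissible} if one of the following
holds:
\begin{equation}\label{Equation:Admissible}
\begin{aligned}
&\det P=-1, &&P\equiv I \bmod 2, &&\tr P\equiv0\bmod3;\\
&\det P=-2, &&P\equiv I \bmod 3, &&\tr P\equiv1\bmod2;\\
&\det P=-5, &&P\equiv I \bmod 6.
\end{aligned}
\end{equation}
If $P$ is admissible and $(\gamma,\gamma')\in G$, then $\gamma'P\gamma^{-1}$ is
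admissible, since it is conjugate to $P$ modulo $6$.

\begin{proposition}\label{Proposition:Graphs}
If $j^{-1}(\Red_U)$ is nonempty, then it is the graph $\{(x,Px)\mid x\in\HH\}$ of
an admissible matrix $P$.
\end{proposition}

\begin{proof}
The projection $\pi$ onto $U$ along $U^\perp$ is self-adjoint for $\omega$ and
has trace $2$. Hence
\[
6\pi=\begin{pmatrix}aI&-M^*\\ M&(6-a)I\end{pmatrix}
\]
for a number $a$ and a matrix $M$ with adjugate $M^*$. From $\pi^2=\pi$ we get
$\det M=a(a-6)$. For all $u\in\Z^2$ we have $\pi(6u,0)=(au,Mu)\in\Lambda$, so
$a\in\Z$ and $M=aI+6L$ with $L$ integral. Similarly
$\pi(u,u)=(-L^*u,Lu+u)\in\Lambda$. Since $L+L^*=(\tr L)I$, this gives
\begin{equation}\label{Equation:Trace}
\tr L\equiv-1\pmod 6 .
\end{equation}
In particular $L$ is not scalar, so $M\ne0$.

The complex structure $j(x,y)$ lies in $\Red_U$ exactly when it commutes with
$\pi$, that is, when $MJ_x=-J_yM$. For $M\neq0$ this says that $\det M<0$ and
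$y=Mx$. So $0<a<6$, and after exchanging $U$ and $U^\perp$ if necessary,
$a\in\{1,2,3\}$. The matrix $P=M/a=I+(6/a)L$ has determinant $-5$, $-2$ or $-1$
respectively, and it is admissible by \eqref{Equation:Trace}.
\end{proof}

For fixed $y$, pull back the family of Theorem~\ref{Theorem:Torelli} by
$j(\cdot,y)$ and divide by $\Gamma(6)\times\{I\}\subset G$, where $\Gamma(6)$ is
the principal congruence subgroup. The result is Xiao's algebraic family
$\mathcal{X}_y$ of genus-$2$ curves, defined over the complement of a finite set
in the modular curve $\HH/\Gamma(6)$. These families will be our local models.

Next we describe the base. Put
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
B=\begin{pmatrix}2&-1\\-1&1\end{pmatrix},\qquad
C=BAB^{-1}=\begin{pmatrix}4&5\\-1&-1\end{pmatrix}.
\]
Let $Q\subset\HH$ be the ideal quadrilateral with vertices $-1,0,1,\infty$. The
matrix $A$ maps its side $(-1,0)$ to $(\infty,1)$, and $B$ maps $(0,1)$ to
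$(-1,\infty)$. So $A$ and $B$ generate a free group with fundamental domain $Q$,
and the quotient is a once-punctured torus. Let $\Delta$ be the subgroup of words
with even exponent sum in $B$. It is freely generated by $A$, $C$ and $B^2$, and
has fundamental domain $Q\cup BQ$. The quotient $\HH/\Delta$ is a torus with two
punctures, which correspond to
\[
CA^{-1}=\begin{pmatrix}-1&6\\0&-1\end{pmatrix}\qquad\text{and}\qquad
B(CA^{-1})B^{-1}=B^2AB^{-2}C^{-1}.
\]

Since $-C\equiv A$ and $B^2\equiv A^2$ modulo $6$, there is a homomorphism
$\rho\colon\Delta\to G$ with
\[
\rho(A)=(A,A),\qquad\rho(C)=(-C,A),\qquad\rho(B^2)=(B^2,A^2).
\]
Thus $\rho(\gamma)=(\pm\gamma,A^{w(\gamma)})$, where $w(\gamma)$ is the total
exponent sum of $\gamma$ in $A$ and $B$. We have
\begin{equation}\label{Equation:Cusp}
\rho(CA^{-1})\,z=z-\omega(z_0,z)\,z_0,\qquad z_0=\big((6,0),(0,0)\big)\in\Lambda .
\end{equation}
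The vector $z_0$ is primitive, as $\omega(z_0,\cdot)$ takes the value $1$ on
$\Lambda$. The image under $\rho$ of the second peripheral element is conjugate
to \eqref{Equation:Cusp} by $(B,B)\in G$.

Let $\varphi=(1+\sqrt5)/2$. Identify $\Z^2$ with the ring $\Z[\varphi]$ by
$(p,q)\mapsto p\varphi+q$, and denote Galois conjugation by a bar. Then $A$ is
multiplication by $\varphi^2$, and
$\xi\bar\eta-\bar\xi\eta=\sqrt5\det(\xi,\eta)$. For $t\in\R$, let $y_t\in\HH$ be
given by the inner product
\begin{equation}\label{Equation:Metric}
\langle\xi,\eta\rangle_{y_t}=\varphi^{-4t}\xi\eta+\varphi^{4t}\bar\xi\bar\eta .
\end{equation}
Then $Ay_t=y_{t+1}$. The \emph{strand} of an admissible matrix $P$ is the path
\[
x_P(t)=P^{-1}y_t .
\]
By Proposition~\ref{Proposition:Graphs}, if $j(x,y_t)\in\Red$ then some strand
passes through $x$ at time $t$. If $x_P$ is a strand and $\gamma\in\Delta$, then
$t\mapsto\gamma x_P(t-w(\gamma))$ is again a strand.

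We will make $t$ a function of $x$. As a first approximation, take the step
function $b$ on $\HH$ with
\[
b=2.6+w(\gamma)\ \text{ on }\gamma Q,\qquad
b=4.6+w(\gamma)\ \text{ on }\gamma BQ\qquad(\gamma\in\Delta).
\]
The edges of the tiling fall into four $\Delta$-orbits, represented by $(-1,0)$,
$(0,1)$ and their images under $B$. There is no jump across $(0,1)$, because
$b=2.6$ on both $Q$ and $B^{-1}Q$. The other three edges $e_\nu$ are listed
below. Across $e_\nu$ the function jumps from the left endpoint of the interval
$I_\nu$, on the \emph{low} side, to its right endpoint, on the \emph{high} side.
\[
\begin{array}{c|c|c|c|c|c|c}
\nu&e_\nu&\text{low}&\text{high}&I_\nu&(u,v)&\bar uv\\ \hline
1&(-1,0)&A^{-1}Q&Q&[1.6,\,2.6]&(\varphi-1,\ 1)&-\varphi\\
2&(-3/2,-1)&BA^{-1}Q&BQ&[3.6,\,4.6]&(3\varphi-2,\ 1-\varphi)&-\varphi+4\\
3&(-1,\infty)&Q&BQ&[2.6,\,4.6]&(\varphi-1,\ \varphi)&-\varphi-1
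\end{array}
\]
In each row $\det(u,v)=1$, the edge is $\{x\mid\langle u,v\rangle_x=0\}$, and
$\langle u,v\rangle_x<0$ on the high side. Indeed, this inner product is
$-\operatorname{Re}\tau-|\tau|^2$ in the first row and $1+\operatorname{Re}\tau$
in the third, and the second pair $(u,v)$ is the image of the first under $B$.

The following computation is the source of positivity.

\begin{proposition}\label{Proposition:Crossing}
If a strand meets $e_\nu$ at a time $t\in I_\nu$, then it crosses $e_\nu$
transversally, from the high side to the low side.
\end{proposition}

\begin{proof}
Let $P$ be admissible with $\det P=-m$, and put $(\xi,\eta)=\pm(Pu,Pv)$, with the
sign chosen so that $\xi>0$. Then $\langle u,v\rangle_{x_P(t)}$ is a positive
multiple of \eqref{Equation:Metric}. If this function of $t$ vanishes, then
$\xi\eta$ and $\bar\xi\bar\eta$ have opposite signs, and the zero is simple. So
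the crossing is transverse, and it takes place at the time
\[
t=\ell(\xi\eta),\qquad\text{where }\ 
\ell(\alpha)=\tfrac18\log_\varphi|\alpha/\bar\alpha| .
\]
Note that $\ell(\varphi)=\frac14$.

Suppose that the strand crosses from the low side to the high side, so that
$\xi\eta>0>\bar\xi\bar\eta$. We must show that $t\notin I_\nu$. Since
$\bar\xi\eta-\xi\bar\eta=m\sqrt5>0$, we have
\[
\xi,\ \bar\xi,\ \eta>0>\bar\eta .
\]
The element $\zeta=\bar\xi\eta$ satisfies $\zeta-\bar\zeta=m\sqrt5$ and
$\zeta>0>\bar\zeta$. Hence $\zeta=m\varphi+r$ for an integer $r$ with
$-m\varphi<r<m/\varphi$. The values of $-\zeta\bar\zeta=m^2-mr-r^2$ are
\[
\begin{array}{lll}
m=1,&-1\le r\le0:&1,\,1,\\
m=2,&-3\le r\le1:&1,\,4,\,5,\,4,\,1,\\
m=5,&-8\le r\le3:&1,\,11,\,19,\,25,\,29,\,31,\,31,\,29,\,25,\,19,\,11,\,1.
\end{array}
\]
The ring $\Z[\varphi]$ has unique factorization, its units are the numbers
$\pm\varphi^i$, and $2$ is prime in it. So $\zeta$ is a unit, a prime, or
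$5\varphi^{\pm1}$. Consequently $\xi$ is a unit, or $\eta$ is a unit, or both are
associates of $\sqrt5$. In view of the signs, for some $i\in\Z$ one of the
following holds:
\[
\begin{array}{lll}
\text{(a)}&(\xi,\eta)=\varphi^{2i}(1,\zeta),&t=i+\ell(\zeta);\\[2pt]
\text{(b)}&(\xi,\eta)=\varphi^{2i+1}(-\bar\zeta,1),\quad
\zeta\text{ not a unit},&t=i+\frac12-\ell(\zeta);\\[2pt]
\text{(c)}&(\xi,\eta)=\sqrt5\,\varphi^{2i+1}(1,\zeta/5),\quad
\zeta=5\varphi^{\pm1},&t=i+\frac12+\ell(\zeta).
\end{array}
\]

By \eqref{Equation:Admissible} we have $P\equiv I$ modulo $m+1$, so
\begin{equation}\label{Equation:Congruence}
\zeta\equiv\bar uv,\qquad\xi\equiv\pm u,\qquad\eta\equiv\pm v\pmod{m+1}.
\end{equation}
The first congruence determines $r$ modulo $m+1$. To find $i$, we use the second
in cases (a) and (c), and the third in case (b). Since $\varphi^{12}\equiv-1$
modulo $6$, only $i$ modulo $6$ matters. The residues modulo $6$ are
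\[
\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\ \hline
\varphi^{2i}&1&\varphi+1&3\varphi+2&2\varphi+5&3\varphi+1&\varphi+4\\
\varphi^{2i+1}&\varphi&2\varphi+1&5\varphi+3&\varphi+2&4\varphi+3&5\varphi+1\\
\sqrt5\,\varphi^{2i+1}&\varphi+2&4\varphi+3&5\varphi+1&5\varphi&4\varphi+5&
\varphi+3
\end{array}
\]
For $m=2,5$, reduction modulo $3$ rules out (a) on $e_1$ and $e_3$, and rules out
(b) on $e_1$. All the remaining solutions of \eqref{Equation:Congruence} are
listed in Table~\ref{Table:Times}.

\begin{table}[htb]
\[
\begin{array}{c|c|c|c|c|l}
\nu&m&\zeta&\text{case}&i\bmod6&t\bmod6\\ \hline
1&1&\varphi&\text{(a)}&1,4&1.25,\ 4.25\\
 &5&5\varphi&\text{(c)}&2&2.75\\ \hline
2&1&\varphi&\text{(a)}&2,5&2.25,\ 5.25\\
 &2&2\varphi+1=\varphi^3&\text{(a)}&0,2,4&0.75,\ 2.75,\ 4.75\\
 &2&2\varphi-2=2\varphi^{-1}&\text{(a)}&0,2,4&5.75,\ 1.75,\ \mathbf{3.75}\\
 &2&2\varphi-2=2\varphi^{-1}&\text{(b)}&1,3,5&1.75,\ \mathbf{3.75},\ 5.75\\
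 &5&5\varphi-8=\varphi^{-5}&\text{(a)}&2&0.75\\
 &5&5\varphi-2&\text{(a)}&2&2.04\ldots\\
 &5&5\varphi-2&\text{(b)}&5&5.45\ldots\\ \hline
3&1&\varphi-1=\varphi^{-1}&\text{(a)}&1,4&0.75,\ \mathbf{3.75}\\
 &2&2\varphi-1=\sqrt5&\text{(b)}&0,2,4&0.5,\ 2.5,\ \mathbf{4.5}\\
 &5&5\varphi-7&\text{(b)}&0&1.07\ldots\\
 &5&5\varphi-1&\text{(b)}&0&0.35\ldots
\end{array}
\]
\caption{Candidates for a crossing from the low side to the high side}
\label{Table:Times}
\end{table}

Only the four times printed in bold lie in the corresponding interval $I_\nu$.
For these we compute $\pm\tr P=\det(\xi,v)+\det(u,\eta)$, using
$\varphi^7=(13,8)$, $\varphi^8=(21,13)$, $\varphi^9=(34,21)$ and
$\sqrt5\,\varphi^9=(76,47)$:
\[
\begin{array}{c|cccc}
(\nu,m)&(2,2)&(2,2)&(3,1)&(3,2)\\ \hline
(\xi,\eta)&(\varphi^8,2\varphi^7)&(2\varphi^8,\varphi^7)&(\varphi^8,\varphi^7)&
(\sqrt5\,\varphi^9,\varphi^9)\\
\pm\tr P&134&118&8&8
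\end{array}
\]
The trace is even in the three cases with $m=2$, and it is not divisible by $3$
in the case with $m=1$. So none of these four matrices is admissible.
\end{proof}

We now smooth the step function.

\begin{proposition}\label{Proposition:Function}
There is a smooth function $\beta\colon\HH\to\R$ such that
\begin{itemize}
\item[(1)] $\beta(\gamma x)=\beta(x)+w(\gamma)$ for all $\gamma\in\Delta$,
\item[(2)] at each cusp there is a horoball which meets no strand and on which
$\beta$ is constant,
\item[(3)] if $P$ is admissible and $\beta(x_P(t))=t$, then
$d\beta(x_P'(t))\le0$.
\end{itemize}
\end{proposition}

\begin{proof}
Scale all metrics so that $\Z^2$ has covolume $1$. Since $y_{t+1}=Ay_t$, the
$y_t$-lengths of nonzero integer vectors have a positive lower bound independent
of $t$. We have $|u|^2_{x_P(t)}=|Pu|^2_{y_t}/|\det P|$, so there is also such a
bound along all strands. Hence the strands avoid an $\SL_2(\Z)$-invariant family
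of disjoint closed horoballs at the cusps. Let $\HH_0$ be the complement of their
interiors. The quotient $\HH_0/\Delta$ is compact.

For small $\varepsilon>0$ the $\varepsilon$-neighborhoods of the edges of the
tiling are disjoint within $\HH_0$. In the neighborhood of each edge where $b$
jumps, replace $b$ equivariantly by a smooth nondecreasing function of the signed
distance to the edge, which interpolates between the two values. Here the
distance is counted positively on the high side. This gives a smooth function
$\beta_\varepsilon$ on $\HH_0$ satisfying (1). Since $w$ vanishes on the
stabilizers of the horoballs, $\beta_\varepsilon$ extends over them so that (1)
and (2) hold.

Suppose that (3) fails for a sequence $\varepsilon\to0$. Each offending point
$x_P(t)$ lies within $\varepsilon$ of an edge where $b$ jumps, and the signed
distance to that edge has positive derivative along the strand. After translating
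by $\Delta$ and passing to a subsequence, the edge is a fixed $e_\nu$. Then
$t=\beta_\varepsilon(x_P(t))\in I_\nu$, and both $x_P(t)$ and $y_t$ stay in
compact sets. The integer matrices $P$ are similarities between these metrics
with bounded determinant, so only finitely many occur. In the limit we obtain a
strand which meets $e_\nu$ at a time in $I_\nu$, where the signed distance has
nonnegative derivative. This contradicts
Proposition~\ref{Proposition:Crossing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Six}]
Take $\beta$ as in Proposition~\ref{Proposition:Function}, and define
\[
\Phi\colon\HH\to\Sieg,\qquad\Phi(x)=j(x,y_{\beta(x)}).
\]
By (1) we have $\Phi(\gamma x)=\rho(\gamma)\Phi(x)$ for $\gamma\in\Delta$. Put
$Z=\Phi^{-1}(\Red)$. Pulling back the family of Theorem~\ref{Theorem:Torelli}
and dividing by $\Delta$, we get an oriented genus-$2$ surface bundle over
$(\HH\setminus Z)/\Delta$ with homological monodromy $\rho$. We determine its
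local monodromies.

Let $x_0\in Z$ and $t_0=\beta(x_0)$. By Theorem~\ref{Theorem:Torelli} and
Proposition~\ref{Proposition:Graphs}, near $(x_0,y_{t_0})$ the set $j^{-1}(\Red)$
is the graph of one admissible matrix $P$. For $0\le\mu\le1$ put
\[
\beta^\mu=t_0+\mu(\beta-t_0),\qquad\Phi^\mu(x)=j(x,y_{\beta^\mu(x)}).
\]
For $x$ near $x_0$, we have $\Phi^\mu(x)\in\Red$ exactly when $x$ is a fixed
point of the map $x_P\circ\beta^\mu$. The derivative $D_\mu$ of this map at $x_0$
has rank at most $1$, so (3) gives
\[
\det(I-D_\mu)=1-\mu\,d\beta(x_P'(t_0))\ge1 .
\]
Thus $x_0$ is an isolated fixed point, uniformly in $\mu$. In particular $x_0$ is
isolated in $Z$. Moreover, on a small circle around $x_0$ the map $\Phi$ is
homotopic in $\Sieg\setminus\Red$ to the holomorphic map
$\Phi^0=j(\cdot,y_{t_0})$. So the monodromy around $x_0$ is a local monodromy of
the family $\mathcal{X}_{y_{t_0}}$. It is trivial on homology.

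By (2), the set $Z/\Delta$ stays away from the two cusps, so it is finite. Near a
cusp $\beta$ is constant, and $\rho$ maps the peripheral subgroup onto the
stabilizer of that cusp in $\Gamma(6)\times\{I\}$. So our bundle agrees there
with one of the families $\mathcal{X}_y$. By \eqref{Equation:Cusp}, its monodromy
acts on homology as the transvection along a primitive vector.

By Theorem~\ref{Theorem:Stable}, each of these local monodromies is a product of
right handed Dehn twists along disjoint essential curves $c_i$. If $T$ is its
action on homology, then $|\omega(Tz,z)|=\sum_i\omega([c_i],z)^2$ for
$z\in\Lambda$. At a point of $Z$ this form is zero, so all the $c_i$ are
separating. At a cusp it is the square of a primitive linear form, so exactly one
$c_i$ is nonseparating.

Gluing in Lefschetz fibrations over disks at all the punctures, we obtain a
genus-$2$ Lefschetz fibration $f\colon X\to T^2$ of type $(2,s)$ for some
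$s\ge0$. Theorem~\ref{Theorem:Matsumoto} gives $s\equiv4\pmod5$, and
Proposition~\ref{Proposition:Sigma} gives $s\le4$. Hence $s=4$. The same
proposition shows that fewer than six singular fibers are impossible.
\end{proof}

\begin{remark}
The manifold $X$ has $\chi=6$ and $\sigma=-2=n-s$. The fibration $f$ is not
isomorphic to a holomorphic one. Indeed, the Zariski closure of $\rho(\Delta)$
maps onto that of the infinite cyclic group $\langle A\rangle$, while for a
holomorphic fibration its identity component would be semisimple
\cite[Corollaire~4.2.9]{Deligne}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Theorem:Types}]
The conditions are necessary by Theorem~\ref{Theorem:Matsumoto} and
Proposition~\ref{Proposition:Sigma}. They say that
\begin{equation}\label{Equation:Types}
n=10\lambda-2s,\qquad 0\le s\le4\lambda
\end{equation}
for some positive integer $\lambda$.

Let $\iota$ be the hyperelliptic involution, which is central in the genus-$2$
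mapping class group. It is a commutator, namely that of the automorphisms
$(x,y)\mapsto(-x,y)$ and $(x,y)\mapsto(1/x,y/x^3)$ of the curve $y^2=x^6+1$.

For each $r=0,1,2,3$ there is a product $W_r$ of right handed Dehn twists, of type
$(10-2r,r)$, which equals $1$ or $\iota$. The relation $W_2=1$ is due to
Matsumoto \cite{Matsumoto}, and $W_3=1$ to Xiao \cite{Xiao} and Baykur and
Korkmaz \cite{BK}. If $c_1,\dots,c_5$ are the twists along a chain of five
curves, then $W_0=c_1c_2c_3c_4c_5^2c_4c_3c_2c_1$ equals $\iota$ \cite{FM}. A
cyclic permutation gives
\[
\iota=c_1^2c_5^2\,(c_5^{-2}c_2c_3c_4c_5^2)\,c_4c_3c_2 .
\]
The complement of the first and the fifth curve is a four-holed sphere. The
lantern relation on it replaces $c_1^2c_5^2$ by two nonseparating twists and one
separating twist, which produces $W_1$.

If $s\le3\lambda$, a suitable product of $\lambda$ of the words $W_r$ has type
$(n,s)$. It equals $1$ or $\iota$, so it is a commutator and defines the required
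fibration. If $3\lambda<s\le4\lambda$, pull back the fibration of
Theorem~\ref{Theorem:Six} along a connected covering of $T^2$ of degree
$s-3\lambda$. Then take the fiber sum with $4\lambda-s$ copies of the fibration
over the sphere given by $W_3$. The base is still a torus, and the type is
\[
(s-3\lambda)(2,4)+(4\lambda-s)(4,3)=(n,s). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary:Geography}]
By Theorem~\ref{Theorem:Matsumoto}, a fibration of the type
\eqref{Equation:Types} has $10\lambda-s$ singular fibers, $\chi_h=\lambda$ and
$c_1^2=2\lambda+s$. This gives (2). The intervals $[6\lambda,10\lambda]$ with
$\lambda\geq1$ cover exactly the integers $k\ge6$ other than $11$, which gives
(1). Finally, the inequality in (3) is Proposition~\ref{Proposition:Sigma}, and
equality holds for the types $(2\lambda,4\lambda)$.
\end{proof}

\end{document}
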